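\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fm}{\mathsf{Fm}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\TAct}{\mathsf{TAct}}
\newcommand{\LT}{\mathbb{L}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\dia}{\lozenge}
\newcommand{\bdia}{\blacklozenge}
\newcommand{\wbox}{\square}
\newcommand{\bbx}{\blacksquare}
\newcommand{\wtri}{\mathbin{\vartriangle}}
\newcommand{\btri}{\mathbin{\blacktriangle}}
\newcommand{\wra}{\mathbin{\vartriangleright}}
\newcommand{\bra}{\mathbin{\blacktriangleright}}
\newcommand{\wla}{\mathbin{\vartriangleleft}}
\newcommand{\bla}{\mathbin{\blacktriangleleft}}
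\newcommand{\sub}{\mathbin{{>}\mkern-6mu{-}}}
\newcommand{\tst}{\hat{?}}
\newcommand{\cotst}{\check{?}}
\newcommand{\both}{\ \Leftrightarrow\ }
\newcommand{\gives}{\ \Rightarrow\ }
\newcommand{\sem}[1]{[\![#1]\!]}

\title{The multi-type display calculus for Propositional Dynamic Logic:\\
a short proof of completeness and cut-elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the multi-type display calculus of Frittella, Greco, Kurz and Palmigiano is complete w.r.t.\ Propositional Dynamic Logic (PDL) and has cut-elimination and the subformula property. We also show that it is not conservative over PDL.

\noindent{\em Math.\ Subject Class.\ 2020:} 03B45, 03B70, 03F05, 03G05.
\end{abstract}

\tableofcontents

\section{Introduction}

The present paper concerns the {\em Dynamic Calculus} for PDL of Frittella, Greco, Kurz and Palmigiano \cite{PDL}, a display calculus with separate types for formulas, actions and transitive actions. The main result of \cite{PDL} is that this calculus is complete and has cut-elimination and the subformula property. Completeness is obtained there by deriving the axioms of PDL one at a time, and then appealing to the completeness of the Hilbert system \cite{KP}. The box-version of the induction axiom alone takes four lemmas and a corollary, and the diamond-axioms need further derivations, which are omitted. Cut-elimination is obtained from a metatheorem with ten hypotheses, whose proof is referred to \cite{Multitype}, and from a list of reductions for the individual connectives.

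Our proof starts from the observation that the iteration rules say something simpler than the induction axiom. Read in the Lindenbaum algebra, they say that
\begin{equation}\label{eq:cont}
\langle\alpha^+\rangle A=\bigvee_{n\geq1}\langle\alpha\rangle^nA .
\end{equation}
This follows from one cycle of three implications. The display postulates make each diamond a left adjoint, so these joins are automatically preserved by all diamonds. From here a Kripke model is built directly. No derivation of the fixed point or induction axioms is needed, and neither are the Fischer--Ladner closure and the completeness of the Hilbert system. The argument covers the whole operational language, including the backward modalities and every typed copy of the action connectives. For cut-elimination, all operational rules are instances of two schemes, so one substitution lemma and one reduction suffice. Nothing is assumed beyond elementary facts on Boolean algebras and adjoint maps.

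The tools are classical. Identity \eqref{eq:cont} is Kozen's $*$-continuity, which is known to imply induction \cite{Kozen}. The model construction is a form of the Rasiowa--Sikorski method \cite{RS}, applied to dynamic and infinitary modal logics in \cite{Goldblatt,Tanaka,RKV}. The cut-elimination argument is Belnap's \cite{Belnap} (see also \cite{DG}), reduced to what this calculus needs, and the uniform notation for operational rules follows \cite{Gore,GJLPT}. What we add is the direct passage from the rules of the Dynamic Calculus to \eqref{eq:cont} and its companion identities, and the resulting proof. For related results on other calculi, see \cite{HP} for PDL and \cite{GLP} for measurable Kleene algebras.

Sections \ref{sec:prelim} and \ref{sec:rules} recall the logic and the calculus, and state the theorem. It is proved in Sections \ref{sec:compl} and \ref{sec:cut}, which are independent of each other. Section \ref{sec:cons}, which is not needed for the proof, answers the conservativity question of \cite{PDL} in the negative. Section \ref{sec:concl} concludes, and the Appendix treats the propositional base.

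\section{Preliminaries}\label{sec:prelim}

In the present section, we fix notation for PDL and for multi-type calculi.

\subsection{Propositional Dynamic Logic}

As in \cite{PDL}, there are countably many atomic propositions $p$ and atomic actions $\pi$, and iteration is positive. A {\em model} consists of a nonempty set $W$, subsets $\sem p\subseteq W$ and relations $R_\pi\subseteq W\times W$. Compound actions are interpreted by
\[
R_{a;b}=R_a\circ R_b,\quad R_{a\cup b}=R_a\cup R_b,\quad R_{a^+}=\bigcup_{n\geq1}R_a^n,\quad R_{A?}=\{(w,w)\mid w\in\sem A\},
\]
where $R_a\circ R_b$ means first $R_a$, then $R_b$. We write $\dia_a,\wbox_a$ for $\langle a\rangle,[a]$, and $\bdia_a,\bbx_a$ for the backward modalities. Thus
\[
\sem{\dia_aA}=R_a^{-1}[\,\sem A\,],\qquad \sem{\bdia_aA}=R_a[\,\sem A\,],
\]
and each box is interpreted as the Boolean dual of the diamond of its colour. A sequent $A\vdash B$ is {\em valid} if $\sem A\subseteq\sem B$ in every model.

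\subsection{Multi-type calculi}

{\em Structures} are built by typed structural connectives from operational terms, which we call their {\em leaves}. A {\em sequent} $x\vdash y$ is a pair of structures of the same type. We put
\[
(x\vdash^{1}y):=(x\vdash y),\qquad (x\vdash^{-1}y):=(y\vdash x).
\]
Each coordinate of a structural connective has a {\em polarity} $\pm1$. In $x\vdash y$, the structure $x$ is in {\em precedent} position and $y$ is in {\em succedent} position. The position of a substructure switches each time one enters a coordinate of polarity $-1$.

\begin{definition}\label{def:regular}
A rule scheme is {\em regular} if each of its structural variables occurs exactly once in the conclusion, and has the same position in all its occurrences. A scheme is {\em structural} if it is built from structural variables and structural connectives only.
\end{definition}

Structural variables range over all structures of their type. Rules may have infinitely many premises, and derivations are well-founded trees.

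\section{Language and rules}\label{sec:rules}

In the present section, we recall the calculus of \cite[Section 3]{PDL} in compact notation.\footnote{We correct four misprints of \cite{PDL} in the evident way. Terms of type $\TAct$ count as structures. The letters $\pi,\delta$ in the display postulates are structural variables. The semicolon in Grishin's rules is the comma. The conclusion of the rule $C^4_R$, which we never apply, is read as $y\vdash x^\ominus$, so that it is well typed.} The symbol $\Rightarrow$ separates the premises of a rule from its conclusion, and $\Leftrightarrow$ denotes a rule together with its inverse.

\paragraph*{The operational language.} Below, $a,b$ range over terms of type $\Act$ or $\TAct$.
\begin{align*}
\Fm\ni A&::=p\mid\top\mid\bot\mid A\wedge A\mid A\vee A\mid A\to A\mid A\sub A\mid\dia_aA\mid\bdia_aA\mid\wbox_aA\mid\bbx_aA\\
\Act\ni\alpha&::=\pi\mid\delta^-\mid A?_1\mid a\,;b\mid a\cup b\\
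\TAct\ni\delta&::=\alpha^+\mid A?_0
\end{align*}
The modalities are binary connectives with arguments $a$ and $A$. Formally, a connective has one copy for each way of typing it, and we omit the indices of the copies where possible. We put $\neg A:=A\to\bot$. The semantics is extended by $\sem{A\sub B}=\sem B\setminus\sem A$ and $R_{\delta^-}=R_\delta$. A formula of PDL is translated by choosing well-typed copies of its connectives, and inserting $(\cdot)^-$ where a term of type $\TAct$ is iterated. This does not change its interpretation.

\paragraph*{Structural language and display postulates.} The letters $X,Y,Z,U$ denote structures of type $\Fm$, the letters $\Pi,\Sigma,\Psi$ those of type $\Act$, and $\Delta$ those of type $\TAct$. The letters $x,y,z,u$ denote structures of any suitable type. Apart from the constant $\I$ of type $\Fm$ and some action constants, the structural connectives are those in the following {\em display postulates}.
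\[
\begin{array}{ccccc}
X,Y\vdash Z&\both&Y\vdash X>Z&\both&X\vdash Z<Y\\
Z\vdash X,Y&\both&X>Z\vdash Y&\both&Z<Y\vdash X\\
x\wtri Y\vdash Z&\both&Y\vdash x\bra Z&\both&x\vdash Z\bla Y\\
x\btri Y\vdash Z&\both&Y\vdash x\wra Z&\both&x\vdash Z\wla Y\\
x\odot y\vdash\Pi&\both&y\vdash x\succ\Pi&\both&x\vdash\Pi\prec y\\
\Pi\vdash x\between y&\both&x\supset\Pi\vdash y&\both&\Pi\subset y\vdash x\\
X\tst\vdash x&\both&X\vdash x\cotst\\
\Pi^\oplus\vdash\Delta&\both&\Pi\vdash\Delta^\ominus
\end{array}
\]
Here $x,y$ are of either action type, and $\odot$ is the structural semicolon of \cite{PDL}. The coordinates of polarity $-1$ are the first of ${>},{\wra},{\bra},{\succ},{\supset}$ and the second of ${<},{\wla},{\bla},{\prec},{\subset}$. The $\TAct$-valued copies of ${\wla},{\bla},{\succ},{\prec}$ are called {\em virtual adjoints}.

\paragraph*{Identity and cut rules.} The identity axioms are $p\vdash p$ and $\pi\vdash\pi$. For a term $t$ of any type, {\em cut on $t$} infers $x\vdash y$ from $x\vdash t$ and $t\vdash y$.

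\paragraph*{Operational rules.} Each operational connective $f$ has a sign $\sigma$ and a structural counterpart $F$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|cccccccc|ccccccc|}
\hline
&\multicolumn{8}{c|}{\sigma=1}&\multicolumn{7}{c|}{\sigma=-1}\\
\hline
f&\top&\wedge&\sub&\dia&\bdia&;&?&(\cdot)^+&\bot&\vee&\to&\wbox&\bbx&\cup&(\cdot)^-\\
F&\I&,&>&\wtri&\btri&\odot&\tst&(\cdot)^\oplus&\I&,&>&\wra&\bra&\between&(\cdot)^\ominus\\
\hline
\end{array}
\]
If $F$ has polarities $\epsilon_1,\dots,\epsilon_m$, where $0\leq m\leq2$, then the two rules for $f$ are
\[
\frac{F(t_1,\dots,t_m)\vdash^\sigma y}{f(t_1,\dots,t_m)\vdash^\sigma y}\ (\mathrm T)
\qquad\qquad
\frac{x_1\vdash^{\sigma\epsilon_1}t_1\quad\cdots\quad x_m\vdash^{\sigma\epsilon_m}t_m}{F(x_1,\dots,x_m)\vdash^\sigma f(t_1,\dots,t_m)}\ (\mathrm M).
\]
The sequent $F(\vec x)\vdash^\sigma y$ occurs in one of the rows of display postulates. For each $k$, that row gives
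\begin{equation}\label{eq:display}
F(\vec x)\vdash^\sigma y\both x_k\vdash^{\sigma\epsilon_k}z_k,\qquad\text{where $z_k$ does not depend on $x_k$.}
\end{equation}

\paragraph*{Structural rules.} We use the propositional rules in the Appendix and the rules below. Here $\Pi^{(1)}:=\Pi$ and $\Pi^{(n+1)}:=\Pi\odot\Pi^{(n)}$. Each of the last three rules has a twin, in which $\wtri$ and $\btri$ are interchanged.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{ll}
(\mathit{test})&X\tst\wtri Y\vdash Z\both X,Y\vdash Z\both Y\tst\btri X\vdash Z\\
(\mathit{act})&(x\odot y)\wtri Y\vdash Z\both x\wtri(y\wtri Y)\vdash Z\\
&(x\odot y)\btri Y\vdash Z\both y\btri(x\btri Y)\vdash Z\\
(\mathit{weak})&\Pi\vdash\Sigma\gives\Pi\vdash\Sigma\between\Psi\qquad\quad\Pi\vdash\Sigma\gives\Pi\vdash\Psi\between\Sigma\\
(\mathit{contr})&\Pi\vdash\Sigma\between\Sigma\gives\Pi\vdash\Sigma\\
(\mathit{pro})&\Pi\vdash\Delta\between x\both\Pi\vdash\Delta^\ominus\between x\qquad\quad\Pi\vdash x\between\Delta\both\Pi\vdash x\between\Delta^\ominus\\
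&X\tst_0\vdash\Delta\both X\tst_1\vdash\Delta^\ominus\\
(\mathit{abs})&\Pi\vdash\Delta^\ominus\ \text{ and }\ \Sigma\vdash\Delta^\ominus\gives\Pi\odot\Sigma\vdash\Delta^\ominus\\
(\mathit{dem})&\Pi^\oplus\wtri X\vdash Y\gives\Pi\wtri X\vdash Y\\
(\omega)&\Pi^{(n)}\wtri X\vdash Y\ \text{ for all }n\geq1\gives\Pi^\oplus\wtri X\vdash Y\\
(\mathit{conj})&x\wtri((x\btri X),Y)\vdash Z\gives X,(x\wtri Y)\vdash Z
\end{array}
\]
All rules above except cut are regular. The Dynamic Calculus has further structural rules: variants of those listed, and the rules for necessitation, Fischer Servi, monotonicity, fixed points, action constants, exchange, associativity and choice. Each is regular, as one reads off from its scheme in \cite{PDL}, and this is all we need to know about them. Hence the main result of \cite{PDL} is an instance of the following theorem.

\begin{theorem}\label{thm:main}
Consider any calculus consisting of the rules stated in this section and in the Appendix, together with any set of regular structural rules.
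\begin{enumerate}
\item Every valid sequent $A\vdash B$ is derivable. In particular, $\top\vdash A$ is derivable whenever $A$ translates a theorem of PDL.
\item Every derivable sequent, of any type, has a cut-free derivation. Every term in such a derivation is a subterm of a term in its end-sequent.
\end{enumerate}
\end{theorem}

\section{Completeness}\label{sec:compl}

In the present section, we prove item 1 of Theorem \ref{thm:main}, using cut freely. We first compute the modalities in the Lindenbaum algebra, and then represent this algebra in a model.

\paragraph*{The Lindenbaum algebra.} Every sequent $t\vdash t$ is derivable, by induction on $t$: rule (M) yields $F(\vec t\,)\vdash^\sigma f(\vec t\,)$, and then (T) applies. A cut with $F(\vec t\,)\vdash^\sigma f(\vec t\,)$ also inverts (T). So $F(\vec t\,)$ and $f(\vec t\,)$ are interchangeable wherever they can be displayed on the side required by (T). We call this exchange, in either direction, {\em folding}.

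Write $A\leq B$ if $A\vdash B$ is derivable, and let $\LT$ be the countable poset of formulas modulo interderivability. The propositional rules make $\LT$ a Boolean algebra, with the connectives as the expected operations (Lemma \ref{lem:bool}). After folding, the display postulates for the triangles read
\[
\dia_aA\leq B\ \text{ iff }\ A\leq\bbx_aB,\qquad\qquad\bdia_aA\leq B\ \text{ iff }\ A\leq\wbox_aB.
\]
Hence the modalities are well defined and monotone on $\LT$, and {\em the diamonds preserve all existing joins}. Rule $(\mathit{conj})$ folds to $B\wedge\dia_aA\leq\dia_a(\bdia_aB\wedge A)$. Since diamonds preserve $\bot$, this inequality and its twin give
\begin{equation}\label{eq:conj}
B\wedge\dia_aA=\bot\quad\text{iff}\quad\bdia_aB\wedge A=\bot.
\end{equation}
Thus $B\leq\wbox_aA$ iff $\bdia_aB\wedge\neg A=\bot$ iff $B\leq\neg\dia_a\neg A$, and symmetrically for the other colour. That is,
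\begin{equation}\label{eq:dual}
\wbox_aA=\neg\dia_a\neg A,\qquad\bbx_aA=\neg\bdia_a\neg A.
\end{equation}

\begin{proposition}\label{prop:laws}
The following identities hold in $\LT$, for all typings:
\begin{gather*}
\dia_{C?}A=C\wedge A,\qquad\dia_{a;b}A=\dia_a\dia_bA,\qquad\dia_{a\cup b}A=\dia_aA\vee\dia_bA,\\
\dia_{\delta^-}A=\dia_\delta A,\qquad\dia_{\alpha^+}A=\bigvee_{n\geq1}\dia_\alpha^nA.
\end{gather*}
The same identities hold for $\bdia$, except that $\bdia_{a;b}A=\bdia_b\bdia_aA$.
\end{proposition}

\begin{proof}
We show that the two sides of each identity have the same upper bounds $B$. Call an action structure $x$ {\em safe} if $x\wtri A\vdash B$, or equivalently $x\vdash B\bla A$, is derivable. A term $a$ is safe iff $\dia_aA\leq B$. By cut, if $a$ is safe and $x\vdash a$ is derivable, then $x$ is safe.

{\em Test and composition.} These identities are the rules $(\mathit{test})$ and $(\mathit{act})$, folded. In particular, $\alpha^{(n)}$ folds to an $n$-fold composition, and so is safe iff $\dia_\alpha^nA\leq B$.

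{\em Iteration and $(\cdot)^-$.} Rule (M) gives $\delta^-\vdash\delta^\ominus$, that is, $(\delta^-)^\oplus\vdash\delta$. By $(\mathit{dem})$, therefore, if $\delta$ is safe then so is $\delta^-$.

Let $\delta=\alpha^+$. Rule (M) gives $\alpha^\oplus\vdash\delta$, that is, $\alpha\vdash\delta^\ominus$. By $(\mathit{abs})$ we get $\alpha^{(n)}\vdash\delta^\ominus$, and so $\alpha^{(n)}\vdash\delta^-$, for every $n\geq1$. Hence
\[
\delta\text{ is safe}\ \Longrightarrow\ \delta^-\text{ is safe}\ \Longrightarrow\ \text{every }\alpha^{(n)}\text{ is safe}\ \Longrightarrow\ \delta\text{ is safe},
\]
where the last step is $(\omega)$, folded. This proves both identities for $\delta=\alpha^+$.

The only other case is $\delta=C?_0$. From $C\tst_0\vdash\delta$, rule $(\mathit{pro})$ and folding give $C?_1\vdash\delta^-$. So if $\delta^-$ is safe then $C?_1$ is safe, and then $\delta$ is safe by the test identity.

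{\em Choice.} By $(\mathit{pro})$ and folding, replacing an argument $\delta$ of $a\cup b$ by $\delta^-$ gives an interderivable term. By the identity for $(\cdot)^-$, we may thus assume that $a,b$ have type $\Act$. Rule $(\mathit{weak})$ gives $a\vdash a\cup b$ and $b\vdash a\cup b$, so if $a\cup b$ is safe then so are $a$ and $b$. Conversely, if $a$ and $b$ are safe, then (M) gives $a\cup b\vdash(B\bla A)\between(B\bla A)$, and $a\cup b$ is safe by $(\mathit{contr})$.

For $\bdia$, use $\btri$ and $\wla$ in place of $\wtri$ and $\bla$.
\end{proof}

\begin{remark}\label{rem:hilbert}
If one quotes the completeness of the Hilbert system, as \cite{PDL} does, then completeness w.r.t.\ PDL follows already. The boxes preserve existing meets, being right adjoints, and so are normal. By \eqref{eq:dual}, the proposition gives the test, composition and choice axioms, and $\wbox_{\alpha^+}A=\bigwedge_{n\geq1}\wbox_\alpha^nA$. The fixed point axiom holds because $\wbox_\alpha$ preserves this meet. For the induction axiom, let $H=\wbox_\alpha A\wedge\wbox_{\alpha^+}(A\to\wbox_\alpha A)$. Then $H\leq\wbox_\alpha A$, and $H\leq\wbox_\alpha^nA$ implies
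\[
H\leq\wbox_\alpha^n\bigl(A\wedge(A\to\wbox_\alpha A)\bigr)\leq\wbox_\alpha^{n+1}A.
\]
So $H\leq\wbox_{\alpha^+}A$. The diamond-axioms follow by duality. The rest of the section replaces both this remark and the quoted theorem.
\end{remark}

\paragraph*{The model.} The {\em covers} form the least family of subsets of $\LT$ which contains the finite sets and the sets $\{\dia_\alpha^nA\mid n\geq1\}$ and $\{\bdia_\alpha^nA\mid n\geq1\}$, and is closed under taking images under diamonds of either colour. There are countably many covers. Each has a join, by Proposition \ref{prop:laws} and because diamonds preserve joins.

An up-set $P\subseteq\LT$ is {\em saturated} if it meets every cover whose join lies in $P$. For instance, $\LT\setminus\{\bot\}$ is saturated. Let $W$ be the set of saturated filters. These are ultrafilters, since $\varnothing$ and the sets $\{A,\neg A\}$ are covers.

\begin{lemma}\label{lem:ext}
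If $P$ is a saturated up-set and $A\in P$, then $A\in w\subseteq P$ for some $w\in W$.
\end{lemma}

\begin{proof}
List the covers as $S_0,S_1,\dots$, and define $A=A_0\geq A_1\geq\cdots$ in $P$ as follows. The set $\{A_k\wedge C\mid C\in S_k\}$ is the image of $S_k$ under $\dia_{A_k?}$, so it is a cover with join $A_k\wedge\bigvee S_k$. If this join lies in $P$, choose $A_{k+1}=A_k\wedge C\in P$ with $C\in S_k$. Otherwise put $A_{k+1}=A_k$.

Let $w\subseteq P$ be the filter generated by this chain. If $\bigvee S_k\in w$, then $A_k\wedge\bigvee S_k\in w\subseteq P$. So the first case applied at stage $k$, and $w$ meets $S_k$.
\end{proof}

Put $h(A):=\{w\in W\mid A\in w\}$. Then $h\colon\LT\to\mathcal P(W)$ is a Boolean homomorphism which sends joins of covers to unions. Put $\sem p:=h(p)$, and let $wR_\pi v$ mean that the following equivalent conditions hold:
\[
\text{(i) }\ \dia_\pi B\in w\text{ for all }B\in v;\qquad\qquad\text{(ii) }\ \bdia_\pi C\in v\text{ for all }C\in w.
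\]
To see the equivalence, suppose that (ii) fails for $C\in w$. Then $B:=\neg\bdia_\pi C\in v$, and $C\wedge\dia_\pi B=\bot$ by \eqref{eq:conj}, so (i) fails. The converse is symmetric.

\begin{lemma}\label{lem:truth}
For every formula $A$ we have $\sem A=h(A)$. For every action term $a$ and all $B\in\LT$,
\[
h(\dia_aB)=R_a^{-1}[h(B)]\qquad\text{and}\qquad h(\bdia_aB)=R_a[h(B)].
\]
\end{lemma}

\begin{proof}
We use simultaneous induction on the terms $A$ and $a$.

Let $a=\pi$. In the first equality, the inclusion $\supseteq$ holds by (i). Conversely, let $\dia_\pi B\in w$. The up-set $P=\{C\mid\dia_\pi C\in w\}$ is saturated, because $w$ is saturated and $\dia_\pi$ preserves covers and their joins. Lemma \ref{lem:ext} gives $v\in W$ with $B\in v\subseteq P$, so $wR_\pi v$. The second equality follows in the same way from (ii).

For a compound action, apply $h$ to the corresponding identity of Proposition \ref{prop:laws} and use the induction hypothesis, which holds for all $B$. For tests and iteration this gives
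\begin{align*}
h(\dia_{C?}B)&=\sem C\cap h(B)=R_{C?}^{-1}[h(B)],\\
h(\dia_{\alpha^+}B)&=\bigcup_{n\geq1}h(\dia_\alpha^nB)=\bigcup_{n\geq1}(R_\alpha^n)^{-1}[h(B)]=R_{\alpha^+}^{-1}[h(B)].
\end{align*}
For $a\,;b$, $a\cup b$ and $\delta^-$ it gives $R_a^{-1}[R_b^{-1}[h(B)]]$, $R_a^{-1}[h(B)]\cup R_b^{-1}[h(B)]$ and $R_\delta^{-1}[h(B)]$, as required. For $\bdia$, take images in place of preimages.

For formulas, the atomic case holds by definition, and the propositional cases hold because $h$ is a homomorphism. The modal cases follow from the statement on actions and \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, item 1]
If $A\vdash B$ is not derivable, then $A\wedge\neg B$ lies in the saturated up-set $\LT\setminus\{\bot\}$. By Lemma \ref{lem:ext} it belongs to some $w\in W$. By Lemma \ref{lem:truth}, $w\in\sem A\setminus\sem B$, so $A\vdash B$ is not valid.
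\end{proof}

\section{Cut-elimination}\label{sec:cut}

In the present section, we prove item 2 of Theorem \ref{thm:main}. Here {\em provable} means derivable without cut. The rules (T) and (M) {\em introduce} the shown occurrence of $f(\vec t\,)$, and an identity axiom introduces both its sides. In the conclusion of any rule other than cut, each leaf is either introduced, and then forms a whole side, or lies in the value of a structural variable. Say that $u\vdash^\epsilon t$ is {\em principal} if it has a cut-free derivation whose last rule introduces this occurrence of $t$.

\begin{lemma}\label{lem:subst}
Fix a term $t$, a structure $y$ of the same type, and $\epsilon=\pm1$. Suppose that $u\vdash^\epsilon y$ is provable whenever $u\vdash^\epsilon t$ is principal. Then $x\vdash^\epsilon y$ is provable whenever $x\vdash^\epsilon t$ is provable.
\end{lemma}

\begin{proof}
Let $\epsilon=1$; the other case is symmetric. We show more: if $s$ is a provable sequent, and $s'$ results from $s$ by replacing some succedent leaves $t$ by $y$, then $s'$ is provable. We use induction on the cut-free derivation of $s$.

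In the last rule application, carry out those replacements which fall within values of structural variables. Each variable occurs just once in the conclusion, so this defines a new instance of the same rule. Each variable keeps its position, so the new premises arise from the old ones by replacing succedent leaves $t$ by $y$. They are provable by the induction hypothesis. The new conclusion is $s'$, unless an introduced occurrence of $t$ remains to be replaced. In that case the new conclusion is a principal sequent $u\vdash t$, and $s'$ is $u\vdash y$, which is provable by assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, item 2]
We show by induction on $t$ that if $x\vdash t$ and $t\vdash y$ are provable, then so is $x\vdash y$. By Lemma \ref{lem:subst} with $\epsilon=1$, it suffices to treat the case in which $x\vdash t$ is principal. Fix such an $x$. By the same lemma with $\epsilon=-1$, and with $x$ as the fixed structure, we may assume that $t\vdash y$ is principal too.

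If $t$ is atomic, then $x=y=t$ and we are done. Otherwise $t=f(\vec t\,)$, and the two sequents are, in some order, a conclusion $F(\vec x)\vdash^\sigma t$ of (M) and a conclusion $t\vdash^\sigma z$ of (T). Their premises
\[
x_k\vdash^{\sigma\epsilon_k}t_k\quad(1\leq k\leq m)\qquad\text{and}\qquad F(\vec t\,)\vdash^\sigma z
\]
are provable. In the last sequent, for each $k$ in turn, display $t_k$ by \eqref{eq:display}, replace it by $x_k$ using the induction hypothesis, and undo the display. The result is $F(\vec x)\vdash^\sigma z$, which is $x\vdash y$.

The provable sequents are thus closed under all rules, including cut. Since derivations are well founded, every derivable sequent is provable. Finally, in every rule other than cut, each leaf of a premise is a subterm of a leaf of the conclusion. This gives the subformula property.
\end{proof}

\begin{remark}
The same argument proves the general metatheorem stated in \cite[Section 2.3]{PDL}. Congruence classes of parameters take the place of structural variables in Lemma \ref{lem:subst}, and the hypothesis C$'_8$ takes the place of the second paragraph of the proof above.
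\end{remark}

\section{The issue of conservativity}\label{sec:cons}

In \cite[Sections 4 and 7]{PDL} it is conjectured that the virtual adjoints are harmless, so that the calculus is conservative over PDL. In the present section, we show that this fails. In particular, Section \ref{sec:cut} cannot be replaced by the usual argument from soundness and cut-free completeness w.r.t.\ the standard models.

\begin{proposition}
For distinct atomic actions $\pi,\rho$, the sequent $\dia_{\pi;\rho}\,p\vdash\dia_{\pi^+}p\vee\dia_{\rho^+}p$ is derivable but not valid.
\end{proposition}

\begin{proof}
Let $B$ be the right-hand side, and let $\Delta:=B\bla p$, of type $\TAct$. From $\dia_{\pi^+}p\leq B$ we get $\pi^\oplus\vdash\Delta$, that is, $\pi\vdash\Delta^\ominus$. Likewise $\rho\vdash\Delta^\ominus$. Rule $(\mathit{abs})$ gives $\pi\odot\rho\vdash\Delta^\ominus$, which the display postulates turn into $(\pi\odot\rho)^\oplus\wtri p\vdash B$. Now apply $(\mathit{dem})$ and fold.

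The sequent fails at $0$ in the model on $\{0,1,2\}$ with $R_\pi=\{(0,1)\}$, $R_\rho=\{(1,2)\}$ and $\sem p=\{2\}$.
\end{proof}

This instance of $(\mathit{abs})$ belongs to the calculus, since \cite{PDL} requires every rule to be closed under substitution of arbitrary structures within each type. The completeness proof does not rely on such instances. In Section \ref{sec:compl}, the variable $\Delta$ of $(\mathit{abs})$, $(\mathit{pro})$ and the last display postulate always stands for an operational term, and virtual adjoints serve only to isolate an action for a cut or for folding.

\section{Conclusions}\label{sec:concl}

The Dynamic Calculus is complete because its rules compute the diamond of each compound action from those of its parts, and its display postulates make diamonds preserve the joins involved. It has cut-elimination because its rules are regular and its operational rules have the forms (T) and (M). Neither argument needs the structural rules left unlisted in Section \ref{sec:rules}, so Theorem \ref{thm:main} still holds when they are deleted. This applies in particular to the fixed point rules. We leave open how best to restrict the virtual adjoints so as to obtain conservativity while keeping the closure under substitution on which Lemma \ref{lem:subst} depends.

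\section{Appendix}

\subsection{The propositional base}

Up to display postulates, the propositional structural rules of \cite{PDL} which we use are the following.
\[
\begin{array}{lll}
\text{Unit}&X\vdash Y\both\I,X\vdash Y\qquad&X\vdash Y\both X\vdash\I,Y\\
\text{Weakening}&X\vdash Z\gives Y,X\vdash Z&X\vdash Z\gives X\vdash Y,Z\\
\text{Contraction}\quad&X,X\vdash Y\gives X\vdash Y&Y\vdash X,X\gives Y\vdash X\\
\text{Exchange}&X,Y\vdash Z\gives Y,X\vdash Z&Z\vdash X,Y\gives Z\vdash Y,X\\
\text{Grishin}&\multicolumn{2}{l}{U\vdash X>(Y,Z)\both U\vdash(X>Y),Z}
\end{array}
\]
The next fact is standard. Its proof uses only these rules, identity, cut, (M), the display postulates and folding.

\begin{lemma}\label{lem:bool}
$\LT$ is a Boolean algebra under $\wedge,\vee,\neg,\top,\bot$, in which $A\to B=\neg A\vee B$ and $A\sub B=\neg A\wedge B$.
\end{lemma}

\begin{proof}
By weakening and exchange, $A\wedge B$ is a lower bound of $A$ and $B$. By (M) and contraction it is the greatest one. From $\I\vdash\top$, weakening, exchange and unit give $A\leq\top$. Dually, $\vee$ is the join and $\bot$ is the least element. The first two rows of display postulates fold to
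\[
A\wedge C\leq B\ \text{ iff }\ C\leq A\to B,\qquad\qquad B\leq A\vee C\ \text{ iff }\ A\sub B\leq C.
\]
So $\LT$ is a Heyting algebra. From $A\vdash A$ we get $A,\I\vdash\bot,A$, hence $\I\vdash A>(\bot,A)$, and then $\I\vdash(A>\bot),A$ by Grishin's rule. This folds to $\top\leq\neg A\vee A$, so $\LT$ is Boolean. The two equivalences now identify $\to$ and $\sub$.
\end{proof}

\end{document}
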